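\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Stabbing simplices by flats, and the centerflat conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c_{d,k}$ be the largest constant such that, for every $n$-point set in $\R^d$, some $k$-flat meets $(c_{d,k}-o(1))n^{d-k+1}$ of the $(d-k)$-simplices spanned by the set. Bukh, Matou\v sek and Nivasch proved that $c_{d,0}\le(d+1)^{-(d+1)}$. We extend their theorem to flats of every dimension:
\[
c_{d,k}\le \binom dk\Big/\bigl((d-k+1)(d+k+1)^{d-k}\bigr).
\]
This determines $c_{d,d-2}=\frac1{24}(1-(2d-1)^{-2})$ for all $d\ge2$. For $1\le k\le d-3$ we show that the inequality is strict.

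We also settle, for every $d$ and $k$, their conjecture that some $k$-flat always has depth about $\frac{k+1}{d+k+1}n$. This value is always an upper bound, but the conjecture holds only for $k\in\{0,d-2,d-1\}$. The proofs go through Betti numbers of monomial ideals. Finally, we give new lower bounds for both problems.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in $\R^d$, and let $0\le k<d$. Throughout the paper we write
\[
m=d-k,\qquad t=k+1,\qquad M=d+k+1=2t+m-1.
\]
A $k$-flat \emph{stabs} a simplex if it intersects it. The First Selection Lemma, applied to a projection of $S$ into $\R^m$, gives the following:

\begin{theorem}[B\'ar\'any \cite{Bar}]
There is $c=c(d,k)>0$ such that, for every $n$-point set $S\subset\R^d$, some $k$-flat stabs at least $cn^{m+1}-O(n^m)$ of the $m$-simplices spanned by $S$.
\end{theorem}

Let $c_{d,k}$ be the supremum of the admissible $c$. (By a limit argument, it makes no difference whether $S$ is required to be in general position.) Bukh, Matou\v sek and Nivasch \cite{BMN} asked for the values of these constants.

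\paragraph{Lower bounds.}
The case $k=0$ has been studied most. Boros and F\"uredi \cite{BF} proved $c_{2,0}\ge1/27$. Gromov's topological bound \cite{Gro} for general $d$ was refined in \cite{MW,KMS}, and according to \cite[Section~7]{Tv}, Norin has recently obtained the sharp constant. We have not seen Norin's work, and nothing below depends on it.

For $k\ge1$ less is known. Projection gives $c_{d,k}\ge c_{m,0}$, a halving hyperplane gives $c_{d,d-1}=1/4$, and it was shown in \cite{BMN} that
\begin{equation}\label{e:tri}
c_{d,d-2}\ge\frac1{24}\Bigl(1-\frac1{(2d-1)^2}\Bigr).
\end{equation}

\paragraph{Upper bounds.}
Every set in general position witnesses $c_{d,k}\le 1/(2^m(m+1)!)$; see \cite{Bar}. The main theorem of \cite{BMN} is the bound $c_{d,0}\le(d+1)^{-(d+1)}$, obtained from a set now called the \emph{stretched diagonal}. Its authors suspected that the same set shows \eqref{e:tri} to be tight. For $d=3$, tightness was announced by Bukh and verified with computer algebra by Daum-Sadon and Nivasch \cite{DN}, who also found numerical evidence that $c_{d,1}<(d+2)^{-(d-1)}$ for $d=4,5,6$.

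Our first result covers all $d$ and $k$. Put
\[
\gamma_{d,k}=\frac{1}{(m+1)M^m}\binom dk .
\]

\begin{theorem}\label{t:stab}
For all $0\le k<d$ and all $n$ there is an $n$-point set in $\R^d$ for which no $k$-flat stabs more than $\gamma_{d,k}n^{m+1}+O(n^m)$ of the spanned $m$-simplices. Thus $c_{d,k}\le\gamma_{d,k}$. Equality holds for $k\ge d-2$, and the inequality is strict for $1\le k\le d-3$.
\end{theorem}

Here $\gamma_{d,0}=(d+1)^{-(d+1)}$, $\gamma_{d,1}=(d+2)^{-(d-1)}$, and $\gamma_{d,d-2}$ is the right-hand side of \eqref{e:tri}. So \eqref{e:tri} is tight in every dimension, and the strict inequality suggested by the experiments of \cite{DN} holds for all $d\ge4$.

\subsection{Centerflats}

The \emph{depth} of a flat with respect to $S$ is the least number of points of $S$ in a closed halfspace containing the flat. Let $\delta_{d,k}$ be the largest constant such that every $n$-point set in $\R^d$ has a $k$-flat of depth $(\delta_{d,k}-o(1))n$. The \emph{centerflat conjecture}, suggested in \cite{BMN} and stated as a conjecture in \cite{BN}, asserts that $\delta_{d,k}\ge(k+1)/(d+k+1)$.

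The conjecture holds for $k=0$ by Rado's Centerpoint Theorem \cite{Rad}, for $k=d-1$ trivially, and for $k=d-2$ by \cite{BMN}. Bukh and Nivasch \cite{BN} proved $\delta_{d,1}\le2/(d+2)$. Magazinov and P\'or \cite{MP} proved $\delta_{d,k}\ge\frac1{m+1}+\frac1{3(m+1)^3}$ for $1\le k\le d-2$. We show that the conjecture fails in all the remaining cases.

\begin{theorem}\label{t:depth}
For all $0\le k<d$,
\[
\delta_{d,k}\le\frac{k+1}{d+k+1},
\]
with equality if and only if $k\in\{0,d-2,d-1\}$.
\end{theorem}

For fixed $m$ the conjectured value is $\frac12-O(1/d)$. A separate construction shows that even the order of this error term is wrong.

\begin{theorem}\label{t:gauss}
For fixed $m\ge3$ and $d\to\infty$, we have $\delta_{d,d-m}\le\frac12-d^{-m/(2m-2)-o(1)}$.
\end{theorem}

\subsection{Lower bounds in every codimension}

Although the bounds of Theorems~\ref{t:stab} and~\ref{t:depth} are usually not attained, we can limit how far off they are.

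\begin{theorem}\label{t:lower}
There is an absolute constant $c>0$ such that, for all $1\le k<d$,
\[
c_{d,k}\ge e^{-2m(m+1)/d}\,\gamma_{d,k}
\qquad\text{and}\qquad
\delta_{d,k}\ge\frac{c\,k}{d\log(ed/k)}.
\]
\end{theorem}

In particular, $c_{d,k}=(1-o(1))\gamma_{d,k}$ when $m=o(\sqrt d)$, and $\delta_{d,k}$ is determined up to a factor $O(\log(ed/k))$.

\medskip
Sections~\ref{s:con}--\ref{s:strict} prove Theorems~\ref{t:stab} and~\ref{t:depth} together. We attach a monomial ideal to the simplices stabbed by a flat, and show that for our point sets its Betti numbers are at most those of a cyclic $2k$-polytope with $M$ vertices. Boij--S\"oderberg theory turns this into both upper bounds, and it gives enough information about near-equality to exclude it. Theorems~\ref{t:gauss} and~\ref{t:lower} are proved in Sections~\ref{s:gauss} and~\ref{s:lower}.

\section{The construction for Theorems \ref{t:stab} and \ref{t:depth}}\label{s:con}

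Let $n$ be large, and let $\sigma_1,\dots,\sigma_d$ be permutations of $[n]$. Set $B_0=1$, and for $j=1,\dots,d$ let
\[
\Lambda_j=2dB_{j-1}^2,\qquad B_j=2d\Lambda_j^{2n}B_{j-1}.
\]
The point with index $p\in[n]$ has coordinates $x_j(p)=\Lambda_j^{2\sigma_j(p)}$, $1\le j\le d$. We also put $x_0(p)=1$. We call the result a \emph{stretched set}. Up to the choice of growth rates, it is a subset of the stretched grid of \cite{BMN2}, and it is the stretched diagonal when all $\sigma_j$ are the identity. The permutations remain arbitrary until Section~\ref{s:strict}.

Write a given $k$-flat as $\{x: v_0+x_1v_1+\dots+x_dv_d=0\}$, where the vectors $v_j$ span $\R^m$, and let $y_p^j=\sum_{i\le j}x_i(p)v_i$. A simplex is stabbed exactly when the origin lies in the convex hull of the corresponding vectors $y_p^d$. As in \cite{BMN}, we first discard a few points so that the relevant determinants have a dominant term.

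A \emph{node} is a pair $(j,J)$ with $0\le j\le d$, $J\subseteq\{j+1,\dots,d\}$ and $r:=m-|J|\ge0$. Define
\[
D_{j,J}(p_1,\dots,p_r)=\det\bigl(y^j_{p_1},\dots,y^j_{p_r},(v_i)_{i\in J}\bigr).
\]
Let $\Delta_{j,J}$ be the maximum of $|\det(v_i)_{i\in J'\cup J}|$ over the $r$-subsets $J'\subseteq\{0,\dots,j\}$, or $0$ if there are none. For $j,r\ge1$, multilinearity gives
\begin{equation}\label{e:expand}
D_{j,J}(p_1,\dots,p_r)=D_{j-1,J}(p_1,\dots,p_r)
+\sum_{i=1}^r\pm x_j(p_i)\,D_{j-1,J\cup\{j\}}(p_1,\dots,\widehat{p_i},\dots,p_r).
\end{equation}
Put $a=\Delta_{j-1,J}$ and $b=\Delta_{j-1,J\cup\{j\}}$, so that $\Delta_{j,J}=\max(a,b)$. An index $p$ is \emph{low} at this node if $x_j(p)b\le a/\Lambda_j$, and \emph{high} if $x_j(p)b\ge\Lambda_ja$. At most one index is neither. We discard these indices for all nodes, which removes $O(1)$ points.

\begin{lemma}\label{l:dom}
For distinct remaining indices, $\Delta_{j,J}/B_j\le|D_{j,J}(p_1,\dots,p_r)|\le B_j\Delta_{j,J}$. The sign of \eqref{e:expand} is that of its first term if all $p_i$ are low, and otherwise that of the term with the largest $x_j(p_i)$.
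\end{lemma}

\begin{proof}
If $j=0$ or $r=0$, then $|D_{j,J}|=\Delta_{j,J}$. We continue by induction on $j$, writing $B=B_{j-1}$. If all $p_i$ are low, then $a\ge b$, the first term has absolute value at least $a/B$, and the others total at most $rBa/\Lambda_j\le a/(2B)$. Otherwise let $x=\max_ix_j(p_i)$. Then $xb\ge\max(a,b)$, the corresponding term is at least $xb/B$, and the others total at most $rBxb/\Lambda_j\le xb/(2B)$. This gives the sign and the lower bound. The upper bound is immediate from \eqref{e:expand}.
\end{proof}

Call a configuration $Y=(y_p)_{p\in P}$ in an $r$-dimensional vector space \emph{generic} if any $r$ or fewer of its vectors are independent. Let $H(Y)$ be the hypergraph of those $(r+1)$-subsets of $P$ whose vectors contain the origin in their convex hull. A \emph{transversal} is a set meeting all edges, and $\tau(Y)$ is the least size of a transversal of $H(Y)$.

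By Lemma~\ref{l:dom}, the remaining vectors $y^d_p$ form a generic configuration $Y$. By Carath\'eodory's theorem, the vectors outside a transversal lie strictly on one side of a hyperplane through the origin. Hence
\begin{equation}\label{e:reduce}
\text{the flat stabs at most $|H(Y)|+O(n^m)$ simplices and has depth at most $\tau(Y)+O(1)$.}
\end{equation}
A small perturbation of the $v_j$ does not change $H(Y)$. We may therefore assume that any $m$ of the $v_j$ are independent, after discarding another $O(1)$ indices for the perturbed vectors.

The \emph{type} of a node $(j,J)$ is $(q,r)$, where $q=j+1-r$. From now on we consider only nodes with $q\ge0$ and $r\ge1$. The \emph{root} $(d,\emptyset)$ has type $(t,m)$. For any set $P$ of remaining indices, let $Y_{j,J}(P)$ consist of the vectors $y_p^j$, $p\in P$, modulo the span of $(v_i)_{i\in J}$. It is a generic $r$-dimensional configuration, since $\Delta_{j,J}>0$. If $q=0$, then $v_0,\dots,v_j$ is a basis of the quotient space and all the vectors have $v_0$-coordinate $1$, so the hypergraph is empty.

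Now let $q\ge1$, $r\ge2$ and $Y=Y_{j,J}(P)$. Split $P$ into its low part $P'$ and its high part $Z$. The two \emph{children} of $Y$ are
\[
Y'=Y_{j-1,J}(P'),\qquad \bar Y=Y_{j-1,J\cup\{j\}}(P'),
\]
of types $(q-1,r)$ and $(q,r-1)$. Thus $\bar Y$ is the projection of $Y'$ along $v_j$. Let $H^\pm$ consist of the $r$-subsets of $P'$ whose vectors in $Y'$ contain $\pm v_j$ in their convex cone. Then $H(\bar Y)=H^+\cup H^-$.

\begin{lemma}\label{l:split}
$H(Y)=H(Y')\cup\{e\cup\{z\}: e\in H^-,\ z\in Z\}$.
\end{lemma}

\begin{proof}
An $(r+1)$-set is an edge if and only if the coefficients of its linear dependence, given by Cramer's rule, all have the same sign. By Lemma~\ref{l:dom}, an $r\times r$ determinant keeps its sign if we replace the vector of its topmost high index (if any) by $v_j$, and every other $y^j_p$ by $y_p^{j-1}$. This settles the sets with at most one high index. If a set has several, let $z,z'$ be the top two. The determinants omitting $z$ and omitting $z'$ are replaced by the same determinant, so the coefficients of $z$ and $z'$ have opposite signs.
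\end{proof}

\section{Betti numbers of the stabbed simplices}\label{s:betti}

For a hypergraph $H$ on $P$, let $I(H)\subseteq R=\Q[X_p:p\in P]$ be the ideal generated by the monomials $X^F=\prod_{p\in F}X_p$, where $F$ ranges over the transversals. In particular, $I(\emptyset)=R$. For such an ideal $I$, let $\B_i(I)$ be the multiset of multidegrees of $\Tor_i(I,\Q)$, which we regard as subsets of $P$, and let $b_i(I)=|\B_i(I)|$. Thus $\B_0(I)$ lists the minimal transversals, each once.

Let $Y$ be generic and $r$-dimensional, with $H(Y)\ne\emptyset$, and let $I=I(H(Y))$. The polytope $\{\lambda\ge0:\sum\lambda_py_p=0,\ \sum\lambda_p=1\}$ is simple, of dimension $|P|-r-1$, and the supports of its vertices are the edges of $H(Y)$. (This is Gale duality; compare Welzl \cite{Wel}.) So $R/I$ is the Stanley--Reisner ring of the boundary of the dual polytope. We use the following standard consequences \cite[Chapter~5]{BH}:
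\begin{itemize}
\item $R/I$ is Gorenstein, of codimension $r+1$ and multiplicity $|H(Y)|$;
\item $\B_r(I)=\{P\}$, and for $0\le i<r$ the members of $\B_{r-1-i}(I)$ are the complements of those of $\B_i(I)$.
\end{itemize}

For $0\le i<r$ put
\[
E_i(q,r)=\binom{q+r-1}{q+i}\binom{q+i-1}{i},\qquad
b_i^*(q,r)=E_i(q,r)+E_{r-1-i}(q,r),
\]
with $\binom{-1}0=1$, and let both quantities be $0$ for other $i$. Two applications of Pascal's rule give $E_i(q,r)=E_i(q-1,r)+E_i(q,r-1)+E_{i-1}(q,r-1)$ for $q\ge1$ and $r\ge2$. The numbers $b_i^*$ therefore satisfy the same recurrence.

\begin{lemma}\label{l:betti}
If $Y=Y_{j,J}(P)$ has type $(q,r)$ and $I=I(H(Y))$, then $b_i(I)\le b_i^*(q,r)$ for $0\le i<r$.
\end{lemma}

\begin{proof}
We use induction on $q+r$. If $q=0$, then $I=R$. If $r=1$, then $I$ has at most two generators, given by the positive and the negative vectors.

Otherwise let $I',\bar I,I^\pm$ be the ideals of $H(Y'),H(\bar Y),H^\pm$. Clearly $I^+\cap I^-=\bar I$. Also $I^++I^-=I'$. Indeed, an edge of $H(Y')$ positively spans the space, so it contains an edge of $H^+$ and an edge of $H^-$. Conversely, the union of two such edges is positively dependent, so it contains an edge of $H(Y')$.

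By Lemma~\ref{l:split}, $I=I^-+X^ZI^+$. The generators of $I^\pm$ do not involve $Z$, so we have exact sequences
\[
0\to\bar I\to I^-\oplus I^+\to I'\to0,\qquad
0\to X^Z\bar I\to I^-\oplus X^ZI^+\to I\to0.
\]
Write $Z\B$ for $\{Z\cup F:F\in\B\}$. The long exact sequences of $\Tor$ give the inclusions of multisets
\begin{equation}\label{e:MV}
\begin{split}
\B_i(I^-)\uplus\B_i(I^+)&\subseteq\B_i(\bar I)\uplus\B_i(I'),\\
\B_i(I)&\subseteq\B_i(I^-)\uplus Z\B_i(I^+)\uplus Z\B_{i-1}(\bar I).
\end{split}
\end{equation}
Hence $b_i(I)\le b_i(I')+b_i(\bar I)+b_{i-1}(\bar I)$, which proves the claim for $i\le r-2$. Finally, $b_{r-1}(I)\le b_0(I)$ by the symmetry above (or because $I=R$), and $b^*_{r-1}=b^*_0$.
\end{proof}

\section{From Betti numbers to stabbing and depth}\label{s:BS}

The upper bounds in Theorems~\ref{t:stab} and~\ref{t:depth} follow from \eqref{e:reduce}, Lemma~\ref{l:betti} and the next lemma. The stated cases of equality then follow from the lower bounds quoted in the introduction.

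\begin{lemma}\label{l:main}
Let $Y$ be a generic configuration of $N$ vectors in $\R^m$ whose ideal $I$ satisfies $b_i(I)\le b_i^*(t,m)$ for $0\le i<m$. Then
\[
|H(Y)|\le\gamma_{d,k}N^{m+1}\qquad\text{and}\qquad\tau(Y)\le tN/M.
\]
Suppose that a sequence of such configurations attains one of these bounds up to a factor $1-o(1)$. Then, for $0\le i<m$, eventually $b_i(I)=b_i^*(t,m)$, and all members of $\B_i(I)$ have size $(t+i+o(1))N/M$.
\end{lemma}

The familiar multiplicity bounds of Boij--S\"oderberg theory \cite{BS,ES,EKS} are in terms of the degrees of the syzygies. Here we control only their number. To exploit this we need an auxiliary polynomial.

\begin{lemma}\label{l:poly}
Let $z_0<\dots<z_{h+1}$ be integers such that $z_1,\dots,z_h$ are consecutive. There is a polynomial $F$ of degree $h+1$ with $F'(z_i)=0$ for $1\le i\le h$ and $(-1)^iF(z_i)>0$ for $0\le i\le h+1$.
\end{lemma}

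\begin{proof}
The case $h=0$ is clear. Otherwise assume that $z_i=i$ for $1\le i\le h$. Let $Q(z)=\prod_{i=1}^h(i-z)$ and $A_i=\int_{z_i}^{z_{i+1}}|Q|$. The function $|Q|$ is symmetric about $(h+1)/2$, and $|Q(z+1)|=\frac z{h-z}|Q(z)|\le|Q(z)|$ for $0<z<h/2$. So $A_0,\dots,A_h$ is first nonincreasing and then nondecreasing. (Outer gaps longer than $1$ only increase $A_0$ and $A_h$.)

Take $F'=-Q$. The numbers $C_i=(-1)^iF(z_i)$ satisfy $C_i+C_{i+1}=A_i$. Choose the constant of integration so that $C_l=C_{l+1}=A_l/2$, where $A_l$ is smallest. Moving outwards from $l$, we find that all $C_i$ are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
We may assume that $H(Y)\neq\emptyset$. For a sequence $s$ with $0=s_0<s_1<\dots<s_{m+1}=M$, put
\[
\Pi(s)=s_1\cdots s_{m+1},\qquad \beta_i(s)=\Pi(s)\prod_{j\ne i}|s_i-s_j|^{-1}.
\]
Eisenbud and Schreyer \cite{ES} proved, as conjectured in \cite{BS}, that the graded Betti table of a Cohen--Macaulay module is a positive combination of Betti tables of Cohen--Macaulay modules of the same codimension with pure resolutions. A pure table with degrees $s$ and zeroth entry $1$ has entries $\beta_i(s)$ and multiplicity $\Pi(s)/(m+1)!$; see \cite[Section~4.1]{BH}.

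We apply this to $R/I$ and rescale the degrees by $M/N$. The coefficients of the combination sum to $1$, so they define a random sequence $s$. For $i\ge0$, the number of members of $\B_i(I)$ of size $zN/M$ is $\E[\beta_{i+1}(s)\mathbf 1_{s_{i+1}=z}]$. Moreover,
\[
|H(Y)|=\frac{(N/M)^{m+1}}{(m+1)!}\,\E\,\Pi(s),\qquad\text{and always}\quad s_1\ge\tau(Y)M/N.
\]
Let $s^*=(0,t,t+1,\dots,t+m-1,M)$. Then $\beta_0(s^*)=\beta_{m+1}(s^*)=1$, and for $0\le i<m$,
\[
\beta_{i+1}(s^*)=\frac{(t+m-1)!}{(t-1)!\,i!\,(m-1-i)!}\Bigl(\frac1{t+i}+\frac1{t+m-1-i}\Bigr)=b^*_i(t,m).
\]
So the hypothesis says that $\E\beta_i(s)\le\beta_i(s^*)$ for all $i$. By Lagrange interpolation, every polynomial $F$ of degree at most $m+1$ satisfies
\begin{equation}\label{e:lag}
\sum_{i=0}^{m+1}(-1)^iF(s_i)\frac{\beta_i(s)}{\Pi(s)}=(-1)^{m+1}\cdot(\text{coefficient of $z^{m+1}$ in $F$}).
\end{equation}

\emph{The number of edges.} Let $F$ be given by Lemma~\ref{l:poly} for $s_0^*,\dots,s^*_{m+1}$. Put $C_i=(-1)^iF(s_i^*)>0$ and $\Phi(s)=\sum_iC_i\beta_i(s)/\Pi(s)$. Each summand is log-convex in $(s_1,\dots,s_m)$, and the one with $i=0$ strictly so. Hence $\Phi$ is strictly convex. Since $F'(s_i^*)=0$ for $1\le i\le m$, the function $\Phi$ differs from the constant \eqref{e:lag} by $O(|s-s^*|^2)$. So $s^*$ is its minimum, and
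\begin{equation}\label{e:first}
\Phi(s^*)\,\E\,\Pi(s)\le\E[\Phi(s)\Pi(s)]=\sum_iC_i\,\E\beta_i(s)\le\Phi(s^*)\Pi(s^*).
\end{equation}
This proves the first bound, as $\Pi(s^*)=M\,d!/k!$.

\emph{The transversal number.} Let $G$ be given by Lemma~\ref{l:poly} for $s_1^*,\dots,s^*_{m+1}$. It has degree $m$, its critical points are $s_2^*,\dots,s_m^*$, and $G'(t)<0$. Put
\[
\Psi(s)=\sum_{i=1}^{m+1}(-1)^{i-1}G(s_i^*)\beta_i(s).
\]
The coefficients are positive. For $i\ge1$ we have $\beta_i(s)=\prod_{j\ge1,\,j\ne i}|1-s_i/s_j|^{-1}$, and $-\log|1-e^x|$ is strictly convex on either side of $0$. So $\Psi$ is convex in $(\log s_1,\dots,\log s_m)$, and strictly so because of the term $i=m+1$. By \eqref{e:lag},
\[
\Psi(s)=G(0)-G'(t)\beta_1(s^*)(s_1-t)+O(|s-s^*|^2).
\]
Convexity now gives, with $\kappa=-tG'(t)\beta_1(s^*)>0$,
\begin{equation}\label{e:second}
\Psi(s)-\Psi(s^*)-\kappa\log(s_1/t)\ge0.
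\end{equation}
Since $\E\Psi(s)\le\Psi(s^*)$, we get $\E\log(s_1/t)\le0$. This proves the second bound.

\emph{Near-equality.} Outside any neighborhood $U$ of $s^*$, both $\Phi(s)-\Phi(s^*)$ and the left-hand side of \eqref{e:second} are bounded away from $0$, by strict convexity. If the second bound is nearly attained, then the left-hand side of \eqref{e:second} has expectation $o(1)$, so $s\to s^*$ in probability. If the first is nearly attained, then by \eqref{e:first} the event $s\notin U$ contributes $o(1)$ to $\E\,\Pi(s)=\Pi(s^*)-o(1)$. As $U$ is arbitrary, again $s\to s^*$ in probability.

Consequently, for every $\varepsilon>0$, at least $b_i^*(t,m)-o(1)$ members of $\B_i(I)$ have size within $\varepsilon N$ of $(t+i)N/M$. Their number is an integer and $b_i(I)\le b_i^*(t,m)$, so the last assertion follows.
\end{proof}

\section{The strict inequalities}\label{s:strict}

Let $1\le k\le d-3$, that is, $t\ge2$ and $m\ge3$. The permutations now matter, since for $k=1$ the stretched diagonal attains $\gamma_{d,1}$ \cite{DN}. Let $\mu$ be the probability measure on $(0,1)^d$ with density
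\[
\bigl(1+\varepsilon(2u_1-1)(2u_2-1)\bigr)\bigl(1+\varepsilon(2u_2-1)(2u_3-1)\bigr),\qquad\varepsilon=M^{-2}.
\]

\begin{lemma}\label{l:mu}
Let $j\in\{2,3\}$, $0<a<1$ and $0<b_1<b_2\le1$. Let $W$ be a nonempty open box that restricts only the coordinates after the $j$th. Then the measures of the four sets
\[
W\cap\{u_{j-1}<a,\ u_j<b_i\},\qquad W\cap\{u_{j-1}>a,\ u_j<b_i\}\qquad(i=1,2)
\]
are not all multiples of $1/M$.
\end{lemma}

\begin{proof}
Given $u_j,\dots,u_d$, the event $u_{j-1}<a$ has probability $a-\varepsilon a(1-a)(2u_j-1)$. So its conditional probabilities given $W\cap\{u_j<b_1\}$ and given $W\cap\{u_j<b_2\}$ are distinct and differ by less than $M^{-2}$. They cannot both be fractions with denominator at most $M$.
\end{proof}

Choose points $u(1),u(2),\dots$ of $(0,1)^d$, no two sharing a coordinate, so that every box has limiting frequency equal to its measure. Independent samples from $\mu$ will do. Let $S_n$ be the stretched set in which $\sigma_j$ ranks $u(1),\dots,u(n)$ by the $j$th coordinate. To finish the proofs of Theorems~\ref{t:stab} and~\ref{t:depth}, we suppose that, along a sequence of $n$, some flat attains one of the two bounds for $S_n$ up to a factor $1-o(1)$, and derive a contradiction.

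At each node $(j,J)$ the high indices are those for which $u_j(p)$ exceeds a threshold in $[0,1]$. Pass to a subsequence on which all thresholds converge. After discarding $o(n)$ further indices we may replace the thresholds by their limits, and the bound is still nearly attained. The thresholds cut the cube into finitely many open cells. We may assume that all remaining indices lie in these cells, and each cell contains linearly many. We identify a union of cells with the set of indices it contains.

Call a set of indices \emph{integral} if its size is within $o(n)$ of a multiple of $n/M$. For a union of cells this means that its measure is a multiple of $1/M$. Call a configuration of type $(q,r)$, with $q\ge1$, \emph{tight} if for large $n$ we have $b_i(I)=b_i^*(q,r)$ for all $i<r$, and all members of $\B_0(I),\dots,\B_r(I)$ are integral. The root is tight by Lemma~\ref{l:main}.

\begin{lemma}\label{l:tight}
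Let $Y$ be tight, with $r\ge2$. Then $\bar Y$ is tight, and so is $Y'$ if $q\ge2$. Moreover, $\B_0(I^+)\subseteq\B_0(I')$ and
\begin{equation}\label{e:gens}
\B_0(I)=\B_0(\bar I)\uplus\bigl(\B_0(I')\setminus\B_0(I^+)\bigr)\uplus Z\B_0(I^+).
\end{equation}
\end{lemma}

\begin{proof}
For $i\le r-2$, both inclusions \eqref{e:MV} must be equalities, and $b_i(I')$ and $b_i(\bar I)$ must be maximal. For $q\ge2$, the number $b_{r-1}(I')$ is then maximal by symmetry.

In particular, $\B_0(I)=\B_0(I^-)\uplus Z\B_0(I^+)$. No member of $\B_0(I)$ contains another, so no minimal generator of $I^+$ lies in $I^-$, and hence none lies in $\bar I$. The first equality in \eqref{e:MV} now gives $\B_0(I^+)\subseteq\B_0(I')$ and \eqref{e:gens}.

Next, $Z$ and $P'=P\setminus Z$ are integral. Indeed, if $r\ge3$ and $F\in\B_0(\bar I)$, then $F\in\B_0(I)$ and $Z\cup F\in\B_1(I)$. If $r=2$, then $P'$ is partitioned by the two members of $\B_0(\bar I)\subseteq\B_0(I)$. By the equalities in \eqref{e:MV}, all members of $\B_i(I')$ and $\B_i(\bar I)$ with $i\le r-2$ are therefore integral. The remaining ones are their complements in $P'$, and $P'$ itself.
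\end{proof}

Descending from the root, we reach a tight configuration of type $(2,3)$. We shall see that it cannot exist. Note that a descendant at a node $(j,J)$ has as its index set a box that restricts only the coordinates after the $j$th. We leave these restrictions out of the notation, and describe the smallest tight types.

\paragraph{Type $(1,r)$.} Here $j=r$, and $\B_0(I)$ consists of $r+1$ nonempty \emph{sectors} with some apex $(\theta_1,\dots,\theta_r)$:
\[
C_0=\{u_l<\theta_l\text{ for all }l\le r\},\qquad C_i=\{u_i>\theta_i,\ u_l<\theta_l\text{ for }i<l\le r\}\quad(1\le i\le r).
\]
For $r=1$ this follows from Lemma~\ref{l:dom}. For $r\ge2$ we have $I'=R$, so \eqref{e:gens} reads $\B_0(I)=\B_0(\bar I)\uplus\{Z\}$, and induction applies.

\paragraph{Type $(2,1)$.} By Lemma~\ref{l:dom}, the sign of the vectors is constant on each of three sets $\{u_2>h\}$, $\{u_1>g,\,u_2<h\}$, $\{u_1<g,\,u_2<h\}$. So $\B_0(I)$ consists of two complementary nonempty sets $K,K'$ where, up to reflecting $u_1$, we have $K=\{u_1<g,\ u_2<h\}$ for some $0<g,h\le1$.

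\paragraph{Type $(2,r)$ with $r\ge2$.} The ideal $I^+$ is generated by some of the $r+1$ disjoint sectors of $Y'$. It has height $r$, because $H^+$ is $r$-uniform. So exactly one sector $C$ is omitted; we call it \emph{special}. By \eqref{e:gens},
\begin{equation}\label{e:two}
\B_0(I)=\B_0(\bar I)\uplus\{C\}\uplus\{Z\cup C_i:C_i\ne C\}.
\end{equation}
Together with $\bar I\subseteq I^+$, this shows that
\begin{equation}\label{e:dagger}
\text{every member of $\B_0(\bar I)$ contains a nonspecial sector, and none contains $C$.}
\end{equation}

\paragraph{The contradiction.}
Let $Y$ be tight of type $(2,3)$. Its child $Y'$ has sectors $C_0,\dots,C_3$, with apex $(a,b,c)$ and special sector $C$. Its child $\bar Y$ has type $(2,2)$ and a high part $Z'=\{u_3>c'\}$. The children of $\bar Y$ give two partitions of $\{u_3<c'\}$. One consists of sectors $C_0',C_1',C_2'$, with apex $(a',b')$ and special sector $C'$. The other consists of sets $K,K'$ as above. By \eqref{e:two} for $\bar Y$, the five sets to which \eqref{e:dagger} applies are
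\[
K,\quad K',\quad C',\quad\text{and}\quad Z'\cup C_i'\ \text{ for }C_i'\ne C'.
\]

If $c'<c$, then $K$ contains none of $C_0,\dots,C_3$, contrary to \eqref{e:dagger}. If $c'>c$, then none of the five sets contains $C_3$, so each of $C'_0,C_1',C_2'$ contains one of $C_0,C_1,C_2$. The two triples then project to the same partition of the $(u_1,u_2)$-square, so $b=b'$. But now the integral sets $C_0\cup C_1$, $C_2$, $C'_0\cup C'_1$, $C_2'$ contradict Lemma~\ref{l:mu} with $j=3$.

Hence $c'=c$ and $Z'=C_3$, so $C\ne C_3$ by \eqref{e:dagger}. We can now work in the $(u_1,u_2)$-square. By \eqref{e:dagger}, one of $C_0,C_1,C_2$ lies in $K$, another lies in $K'$, and the special one meets both. Lemma~\ref{l:mu} is unaffected by reflecting $u_1$, so we may take $K=\{u_1<g,\ u_2<h\}$. The sector inside $K$ must then be $C_0$, and either
\[
\text{(i) }\ C=C_2,\ a=g,\ b<h,\qquad\text{or}\qquad\text{(ii) }\ C=C_1,\ b=h.
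\]
By \eqref{e:dagger} for $\bar Y$, the primed sectors satisfy the same alternative.

The set $C'\in\{C_1',C_2'\}$ contains a nonspecial unprimed sector. That sector has the same subscript as $C'$, since only $C_1$ avoids the left side of the square and only $C_2$ avoids the bottom. So one triple satisfies (i) and the other satisfies (ii). The first triple shows that $\{u_1<g,\,u_2<b_1\}$ and $\{u_1>g,\,u_2<b_1\}$ are nonempty and integral for some $b_1<h$. The second shows that $\{u_2<h\}$ is integral. Since $K$ is integral too, this contradicts Lemma~\ref{l:mu} with $j=2$. Theorems~\ref{t:stab} and~\ref{t:depth} are proved. \qed

\section{The construction for Theorem \ref{t:gauss}}\label{s:gauss}

We make the directions from every relevant flat to most of the points well separated, and then use a discrepancy estimate in the spirit of Beck \cite{Beck}; see also \cite{BB}. Constants in this section depend only on $m$.

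Let $N=\lceil Kd\log d\rceil$ with $K$ large, and let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\R^d$. By the usual bound on the norm of a Gaussian matrix, with high probability $\sum_i\langle g_i,f\rangle^2\le9N$ for all unit vectors $f$. Write a flat as $\{x:Ax=o\}$, where $A$ is an $m\times d$ matrix with orthonormal rows.

For fixed $A$ and $|o|\le7$, the vectors $w_i=Ag_i-o$ are independent, and their directions $y_i=w_i/|w_i|$ have bounded density on the sphere. Put $\rho=\eta N^{-1/(m-1)}$. Call $i$ \emph{good} if $|w_i|\ge\eta$ and $|y_i\pm y_j|\ge\rho$ for all $j<i$. For a small constant $\eta$, each $i$ fails to be good with conditional probability at most $1/64$. So at least $2N/3$ indices are good, except with probability $2^N64^{-N/3}=2^{-N}$.

The pairs $(A,o)$ with $|o|\le7$ have an $N^{-3}$-net of size $N^{O(d)}=o(2^N)$. We fix $g_1,\dots,g_N$ that satisfy the norm bound and have $2N/3$ good indices for every pair in the net. To obtain $S$, replace each $g_i$ by $n/N+O(1)$ points within distance $N^{-2}$, in general position. Here $n\to\infty$ with $d$ fixed.

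If $|o|>7$, the norm bound shows that the flat has depth at most $n/4+o(n)$. Otherwise let $\nu$ be the distribution of the direction of $Ax-o$ for $x\in S$, ignoring the at most $d$ points on the flat. Take the $y_i$ from the nearest pair in the net. The points of a good cluster $i$ have directions within $O(N^{-2})$ of $y_i$.

Let $L=\lceil16\rho^{-2}\log N\rceil$, let $\ell\in[L,2L]$, and put $T=\sum_{i\text{ good}}y_i^{\otimes\ell}$. For any unit vector $y$, all good $i$ but at most one have $|y\pm y_i|\ge\rho/2$, and so $|\langle y,y_i\rangle|^\ell\le N^{-2}$. Hence $|\langle T,y^{\otimes\ell}\rangle|\le1+1/N$, and $\|T\|^2\le N+1$. On the good clusters, $\langle T,y^{\otimes\ell}\rangle\ge1-o(1)$. It follows that $\langle T,\int y^{\otimes\ell}d\nu\rangle\ge\frac13-o(1)$, and therefore $\|\int y^{\otimes\ell}d\nu\|^2=\Omega(1/N)$.

Write $\arcsin z=\sum_{\ell\text{ odd}}a_\ell z^\ell$, where $a_\ell>0$ and $a_\ell=\Theta(\ell^{-3/2})$. For a random unit vector $f\in\R^m$,
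\[
\E\Bigl(\int\sign\langle f,y\rangle\,d\nu\Bigr)^2=\frac2\pi\iint\arcsin\langle y,y'\rangle\,d\nu\,d\nu
=\frac2\pi\sum_{\ell\text{ odd}}a_\ell\Bigl\|\int y^{\otimes\ell}d\nu\Bigr\|^2=\Omega\Bigl(\frac1{N\sqrt L}\Bigr).
\]
So some closed halfspace containing the flat has at most a fraction $\frac12-\Omega(N^{-1/2}L^{-1/4})$ of the points. Since $N^{-1/2}L^{-1/4}=d^{-m/(2m-2)-o(1)}$, the theorem follows. \qed

\section{Stabbing by a random flat}\label{s:lower}

In this section we prove Theorem~\ref{t:lower}. Let $S$ be in general position, and let $D=d+1$. By Forster's theorem \cite{For}, an invertible linear map followed by positive rescalings takes the vectors $(1,x)$, $x\in S$, to unit vectors in $\R^D$ such that a uniformly chosen one, $z$, satisfies $\E zz^{\mathsf T}=\mathrm{Id}/D$. Now $k$-flats correspond to $(k+1)$-dimensional linear subspaces, and simplices to cones. This position was used to study marginals by Klartag \cite{Kla}, and to find centerpoints by Cherapanamjeri \cite{Che} and by Dutta and Dutta \cite{DD}.

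\paragraph{Stabbing.}
Let $z_0,\dots,z_m$ be linearly independent unit vectors with Gram matrix $\Gamma=(\rho_{ij})$. A uniformly random $(k+1)$-dimensional subspace meets their span in a uniformly random line. So the probability that it meets their cone nontrivially is twice the Gaussian measure of the cone, namely
\[
\frac{2\sqrt{\det\Gamma}}{(2\pi)^{(m+1)/2}}\int_{\R_+^{m+1}}e^{-\lambda^{\mathsf T}\Gamma\lambda/2}\,d\lambda
\ \ge\ 2^{-m}\det\Gamma\cdot\exp\Bigl(-\frac1\pi\sum_{i\ne j}\rho_{ij}\Bigr).
\]
Here we used $\det\Gamma\le1$, and Jensen's inequality for independent half-normal $\lambda_i$, which have mean $\sqrt{2/\pi}$.

Let the $z_i$ be independent copies of $z$. The expected squared distance of $z$ from any $j$-dimensional subspace is $1-j/D$, so $\E\det\Gamma=\prod_{j=1}^m(1-j/D)=d!/(k!\,D^m)$. Reweight the distribution by $\det\Gamma$. Each pair $z_i,z_j$ then acquires the density $(1-\rho_{ij}^2)/(1-1/D)$. Since $\E\rho_{ij}=|\E z|^2\le1/D$ and $\E\rho_{ij}^3=\|\E z^{\otimes3}\|^2\ge0$, the reweighted mean of $\rho_{ij}$ is at most $1/d$. By Jensen's inequality again, the expected number of stabbed simplices is at least
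\[
\frac{n^{m+1}}{(m+1)!}\cdot\frac{d!}{k!\,(2D)^m}\,e^{-m(m+1)/(\pi d)}
=\gamma_{d,k}\Bigl(\frac M{2D}\Bigr)^me^{-m(m+1)/(\pi d)}\,n^{m+1}.
\]
The first bound follows, because $2D/M=1+(m+1)/M\le e^{(m+1)/d}$.

\paragraph{Depth.}
Let $\mathcal A$ be the compact set of unit vectors $f\in\R^D$ with $\E\langle f,z\rangle=0$ and $\Pr[\langle f,z\rangle>0]\le\alpha$. For $f\in\mathcal A$, the Cauchy--Schwarz inequality gives $\E|\langle f,z\rangle|\le2\sqrt{\alpha/D}$. So for all $g\in\R^D$ and $\lambda>0$,
\[
\langle g,f\rangle=D\,\E[\langle g,z\rangle\langle f,z\rangle]
\le2\lambda\sqrt{\alpha D}+\sqrt{D\,\E(|\langle g,z\rangle|-\lambda)_+^2}.
\]
A standard normal $\xi$ has $\E(|\xi|-\lambda)_+^2\le e^{-\lambda^2/2}$. Taking $g$ standard Gaussian and $\lambda=\sqrt{2\log(1/\alpha)}$, we get $w:=\E_g\sup_{f\in\mathcal A}\langle g,f\rangle\le(2\lambda+1)\sqrt{\alpha D}$. This is less than $\sqrt{k/2}$ when $\alpha=ck/(d\log(ed/k))$ and $c$ is small.

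Gordon's theorem \cite{Gor} states that a $k\times D$ standard Gaussian matrix $G$ satisfies $\E\min_{f\in\mathcal A}|Gf|\ge k/\sqrt{k+1}-w$. So some subspace of codimension $k$ misses $\mathcal A$. Inside it, choose an $m$-dimensional subspace $V$ orthogonal to $\E z$. Every nonzero $f\in V$ corresponds to an affine function that is positive on more than $\alpha n$ points of $S$. The same applies to $-f$, so none of these functions is constant. Their common zero set is therefore a $k$-flat, and its depth exceeds $\alpha n$. \qed

\section{Discussion}

We have not determined $c_{d,k}$ or $\delta_{d,k}$ for any pair with $1\le k\le d-3$, and the argument of Section~\ref{s:strict} gives no explicit gap. The first open case is that of lines in $\R^4$, where we now know that $c_{4,1}<1/216$ and $\delta_{4,1}<1/3$.

Two asymptotic questions seem more accessible. The first is whether the logarithm in Theorem~\ref{t:lower} can be removed, which would make the centerflat conjecture true up to a constant factor. The second is whether the exponent $m/(2m-2)$ in Theorem~\ref{t:gauss} is optimal. For $m=2$ this exponent equals $1$, in agreement with the exact value $\delta_{d,d-2}=\frac12-\frac1{4d-2}$.

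\begin{thebibliography}{BMN11}

\bibitem[B\'ar82]{Bar} I.~B\'ar\'any. A generalization of Carath\'eodory's theorem. \emph{Discrete Math.}, 40:141--152, 1982.

\bibitem[BB25]{BB} D.~Bilyk and J.~Brauchart. On the lower bounds for the spherical cap discrepancy. Preprint, 2025.

\bibitem[Bec84]{Beck} J.~Beck. Sums of distances between points on a sphere---an application of the theory of irregularities of distribution to discrete geometry. \emph{Mathematika}, 31:33--41, 1984.

\bibitem[BF84]{BF} E.~Boros and Z.~F\"uredi. The number of triangles covering the center of an $n$-set. \emph{Geom. Dedicata}, 17:69--77, 1984.

\bibitem[BH98]{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}. Cambridge University Press, revised edition, 1998.

\bibitem[BMN10]{BMN} B.~Bukh, J.~Matou\v sek, and G.~Nivasch. Stabbing simplices by points and flats. \emph{Discrete Comput. Geom.}, 43:321--338, 2010. arXiv:0804.4464.

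\bibitem[BMN11]{BMN2} B.~Bukh, J.~Matou\v sek, and G.~Nivasch. Lower bounds for weak epsilon-nets and stair-convexity. \emph{Israel J. Math.}, 182:199--228, 2011.

\bibitem[BN12]{BN} B.~Bukh and G.~Nivasch. Upper bounds for centerlines. \emph{J. Comput. Geom.}, 3:20--30, 2012.

\bibitem[BS08]{BS} M.~Boij and J.~S\"oderberg. Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture. \emph{J. London Math. Soc.}, 78:85--106, 2008.

\bibitem[Che24]{Che} Y.~Cherapanamjeri. Computing approximate centerpoints in polynomial time. In \emph{Proc. FOCS}, 2024.

\bibitem[DD26]{DD} K.~Dutta and S.~Dutta. Centerpoints, Tverberg partitions and colorful choices via Forster decomposition. arXiv:2612.19446.

\bibitem[DN20]{DN} I.~Daum-Sadon and G.~Nivasch. Upper bounds for stabbing simplices by a line. arXiv:2001.00782.

\bibitem[EKS12]{EKS} S.~El Khoury, M.~Kummini, and H.~Srinivasan. Bounds for the multiplicity of Gorenstein algebras. arXiv:1211.1316.

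\bibitem[ES09]{ES} D.~Eisenbud and F.-O.~Schreyer. Betti numbers of graded modules and cohomology of vector bundles. \emph{J. Amer. Math. Soc.}, 22:859--888, 2009.

\bibitem[For02]{For} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.}, 65:612--625, 2002.

\bibitem[Gor88]{Gor} Y.~Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, pages 84--106. Springer, 1988.

\bibitem[Gro10]{Gro} M.~Gromov. Singularities, expanders and topology of maps. Part 2. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.

\bibitem[Kla10]{Kla} B.~Klartag. On nearly radial marginals of high-dimensional probability measures. \emph{J. Eur. Math. Soc.}, 12:723--754, 2010.

\bibitem[KMS12]{KMS} D.~Kr\'al', L.~Mach, and J.-S.~Sereni. A new lower bound based on Gromov's method of selecting heavily covered points. \emph{Discrete Comput. Geom.}, 48:487--498, 2012.

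\bibitem[MP18]{MP} A.~Magazinov and A.~P\'or. An improvement on the Rado bound for the centerline depth. \emph{Discrete Comput. Geom.}, 59:477--505, 2018.

\bibitem[MW14]{MW} J.~Matou\v sek and U.~Wagner. On Gromov's method of selecting heavily covered points. \emph{Discrete Comput. Geom.}, 52:1--33, 2014.

\bibitem[Rad47]{Rad} R.~Rado. A theorem on general measure. \emph{J. London Math. Soc.}, 21:291--300, 1947.

\bibitem[TP26]{Tv} \emph{Asymptotically sharp bounds for the number of Tverberg partitions}. arXiv:2612.22686.

\bibitem[Wel01]{Wel} E.~Welzl. Entering and leaving $j$-facets. \emph{Discrete Comput. Geom.}, 25:351--364, 2001.

\end{thebibliography}

\end{document}
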